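\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fH}{\mathfrak H}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\dKR}{\operatorname{dist}_{\mathrm{KR}}}

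\begin{document}
\title{A Koml\'os--Major--Tusn\'ady theorem for Wiener functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct one coupling of i.i.d.\ variables having a finite fourth moment with a white noise, under which every Malliavin-smooth Wiener functional is close in $L^2$ to its discrete version. The error is bounded by a purely Gaussian quantity: a weighted sum of the errors made by averaging the white noise over dyadic blocks. Neither the weights nor the moment exponent can be improved. We deduce a coupling form of Lindeberg's principle, and the optimal rates for rough Volterra equations and for the nonlinear stochastic heat equation driven by i.i.d.\ variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $X^m$ be the affine interpolation of the walk $k/m\mapsto m^{-1/2}(X_1+\dots+X_k)$, whose steps are i.i.d., centered and of variance one. By Donsker's theorem, $X^m$ converges in law to a Brownian motion $B$. Lamperti \cite{La} showed that the convergence holds in H\"older norms if the steps have enough moments. There are two classical ways to get a rate. Stein's method, in Barbour's version \cite{Ba}, compares the expectations of three times differentiable test functions. The dyadic construction of Koml\'os, Major and Tusn\'ady \cite{KMT}, extended to random fields by Rio \cite{Ri93}, puts $X^m$ and $B$ on the same probability space. Under an exponential moment condition their uniform distance is then of order $\log m/\sqrt m$, which controls all Lipschitz test functions.

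Many functionals of a noise are not continuous in its path, and the L\'evy area is the first example. The walk enhanced with its area converges to the enhanced Brownian motion \cite{BFH}, and Coutin and Decreusefond \cite{CD17} asked for the rate in Kolmogorov--Rubinstein distance. In fractional Sobolev norms of order $\eta$ they obtained $m^{-(1/2-\eta)}$, for test functions with a Lipschitz second derivative. For merely Lipschitz test functions, and without the area, they later obtained $m^{-1/6+\eta/3}\log m$ \cite{CD20}; see \cite{CDD} for dependent steps. Friz and Kifer \cite{FK} coupled iterated sums of mixing sequences, and the equations they drive, with their limits at an unspecified polynomial rate.

The same question arises whenever a white noise is replaced by independent variables. Multilinear polynomials satisfy invariance principles \cite{MOO,NPR}, and these give scaling limits for disordered systems \cite{CSZ}. Directed polymers and discrete heat equations converge to the stochastic heat equation \cite{AKQ,Jo}. Sharp strong rates are known for Gaussian approximations of the noise, see for instance \cite{Gy,GHS}. For non-Gaussian ones, we know of no coupling estimate that applies to a general functional.

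The purpose of this paper is to prove one. Let $W$ be a white noise, cut its domain into cells $a$ of equal volume, and let $G_a$ be the normalized mass that $W$ gives to $a$. A functional $F$ of $W$ has a discrete version $F^X$: project $F$ on the multilinear polynomials in the $G_a$, and replace each $G_a$ by $X_a$. If $F$ is the L\'evy area of $B$, then $F^X$ is the area of $X^m$. Group the cells into nested blocks of $2^j$ cells, and let $\cG_j$ be generated by the masses of these blocks. Assuming only $\E X_a^4<\infty$, we construct a coupling such that, for all $F$ at once,
\begin{equation}\label{eq:intro}
\|F^X-F\|_2^2\le c\sum_{j\ge0}2^{-j}\,\big\|\cN^{7/2}\big(F-\E[F\,|\,\cG_j]\big)\big\|_2^2 .
\end{equation}
Here $\cN$ is the number operator, and $c$ depends only on $\E X_a^4$.

The right-hand side does not involve the $X_a$. It measures how well $F$ is approximated from block averages of the Gaussian noise. The rate in \cite{CD17} is that of the affine interpolation of $B$, and \eqref{eq:intro} shows that this is a general fact. As long as the Gaussian discretization of $F$ converges at a smaller polynomial rate than the central limit theorem, passing to non-Gaussian variables only changes the constant.

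We give two main consequences. The first bounds $\|f(X)-f(G)\|_2$ for any smooth function $f$ of the variables, whereas Lindeberg's principle \cite{Ch06} bounds $|\E f(X)-\E f(G)|$. The second concerns It\^o equations of Volterra type. For the kernel $t^{H-1/2}$ with $H<1/2$, the scheme with $m$ time steps driven by the $X_a$ converges at rate $m^{-H}$. For the nonlinear stochastic heat equation the rate is $m^{-1/4}$. Both rates are optimal.

The main difficulty is that dyadic couplings are not adapted to time, so stochastic calculus is not available for the difference of the two noises. We use a filtration indexed by scale instead. In each block we condition on the \emph{unordered} collection of the $X_a$. The Haar coefficient of the block then becomes a mixture of Rademacher sums, whatever the law of $X_a$, and Stein's method couples it with a Gaussian variable. Exchangeability has been used for strong embeddings before, notably by Chatterjee \cite{Ch12}. Here it lets us pass from $F^X$ to $F$ through a chain of contractions of $L^2$, each of which is a tensor product over blocks. Two consecutive contractions are compared on exponential functionals, with the exact constant in the exponent. This precision makes the loss polynomial in $\cN$, and so allows functionals which are smooth without being analytic.

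Section~\ref{sec:prelim} sets up the notation and defines $F^X$. Section~\ref{sec:rate} states the results. Section~\ref{sec:coupling} constructs the coupling and proves \eqref{eq:intro}, and Section~\ref{sec:appl} proves the consequences.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\cA$ is a countable set and $(X_a)_{a\in\cA}$ are independent copies of a real random variable $X$ with
\[
\E X=0,\qquad \E X^2=1,\qquad \E X^4<\infty .
\]
Unless otherwise stated, $c$ is a constant depending only on $\E X^4$. Its value may change between occurrences.

\subsection{Dyadic structures}

\begin{definition}
A \emph{dyadic structure} on $\cA$ is a sequence $(\cD_j)_{j\ge0}$ of partitions of $\cA$ into \emph{blocks}, such that $\cD_0$ consists of the singletons and each $v\in\cD_j$, $j\ge1$, is the union of two blocks $v^+,v^-\in\cD_{j-1}$.
\end{definition}

Thus $|v|=2^j$ for $v\in\cD_j$. Let $(e_a)_{a\in\cA}$ be an orthonormal family in a real separable Hilbert space $\fH$. Set
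\[
e_v=|v|^{-1/2}\sum_{a\in v}e_a,\qquad h_v=\frac{e_{v^+}-e_{v^-}}{\sqrt2}\quad(|v|\ge2),
\]
and let $P_j$ be the orthogonal projection on the closed span of the $e_v$, $v\in\cD_j$. The range of $P_{j-1}-P_j$ is spanned by the $h_v$, $v\in\cD_j$, and $\|P_je_a\|^2=2^{-j}\to0$. Hence the $h_v$ with $|v|>2^j$ form an orthonormal basis of $P_j\fH$.

In the examples, $\fH$ is an $L^2$ space and the $e_a$ are the normalized indicators of disjoint cells of equal volume. Then $P_j$ averages a function over each block of cells.

\subsection{Wiener functionals}

Let $W$ be an isonormal Gaussian process on $\fH$, and let $L^2(W)$ be the space of its square integrable functionals. We follow the notation of \cite{Nu}: $I_k$ is the multiple integral, $\nabla$ is the Malliavin gradient, and $\|\cdot\|_{k,p}$ are the Sobolev norms. The number operator $\cN$ multiplies the $k$-th chaos by $k$, and $\|(1+\cN)^{k/2}F\|_2$ is equivalent to $\|F\|_{k,2}$. Put
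\[
G_a=W(e_a),\qquad \cG_j=\sigma\big(W(e_v),\,v\in\cD_j\big)=\sigma\big(W(h_v),\,|v|>2^j\big).
\]
Since $\E[I_k(f)\,|\,\cG_j]=I_k(P_j^{\otimes k}f)$, these conditional expectations commute with~$\cN$.

\begin{definition}
For $F\in L^2(W)$, define $\cE(F)\in[0,\infty]$ by
\[
\cE(F)^2=\sum_{j\ge0}2^{-j}\,\big\|\cN^{7/2}\big(F-\E[F\,|\,\cG_j]\big)\big\|_2^2 .
\]
\end{definition}

\begin{lemma}\label{lem:poincare}
If $F$ is Malliavin differentiable, then
\[
\cE(F)^2\le c\sum_{j\ge0}2^{-j}\|(1-P_j)\nabla F\|_{7,2}^2 .
\]
\end{lemma}

\begin{proof}
The projection $1-P_j^{\otimes k}$ is dominated by the sum of the $k$ projections $1-P_j$ acting on one factor. So for $F$ in the $k$-th chaos,
\[
\|F-\E[F\,|\,\cG_j]\|_2\le\|(1-P_j)\nabla F\|_2 ,
\]
and $(1-P_j)\nabla F$ lies in the chaos of order $k-1$. Square, multiply by $k^7$ and sum over $k$.
\end{proof}

\subsection{The discrete version of a functional}

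For a finite set $S\subset\cA$, write $G_S=\prod_{a\in S}G_a$ and $X_S=\prod_{a\in S}X_a$. Both families are orthonormal.

\begin{definition}
The \emph{discrete version} of $F\in L^2(W)$ is
\[
F^X=\sum_{S}\E[F\,G_S]\;X_S .
\]
\end{definition}

This is the substitution of \cite{MOO,CSZ}. For Bernoulli variables it is the projection on the toy Fock space of \cite{Me}. If $f$ is symmetric, then $I_k(f)^X$ is the sum of $\langle f,e_{a_1}\otimes\dots\otimes e_{a_k}\rangle X_{a_1}\cdots X_{a_k}$ over distinct indices. For finitely supported complex $(g_a)$,
\begin{equation}\label{eq:exp}
\Big(\exp\sum_a\big(g_aG_a-\tfrac12g_a^2\big)\Big)^X=\prod_a(1+g_aX_a).
\end{equation}
The next lemma follows directly from the definition.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item The map $F\mapsto F^X$ is a linear contraction of $L^2$. It preserves constants and expectations, and $F^X=\E[F\,|\,\cG_0]^X$.
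\item If $F$ depends only on the restriction of $W$ to $e_a^\perp$, then $F^X$ does not depend on $X_a$, and $(FG_a)^X=F^XX_a$.
\item If $F$ and $F'$ are functions of disjoint sets of variables $G_a$, then $(FF')^X=F^XF'^X$.
\item If $F$ is $\cG_j$-measurable, then $F^X$ is a symmetric function of $(X_a)_{a\in v}$ for each $v\in\cD_j$.
\end{enumerate}
\end{lemma}

\section{Rate of convergence}\label{sec:rate}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For any dyadic structure, $(X_a)_{a\in\cA}$ and $W$ can be constructed on one probability space in such a way that
\[
\|F^X-F\|_2\le c\,\cE(F)\qquad\text{for all }F\in L^2(W).
\]
The constant $c$ depends only on $\E X^4$.
\end{theorem}

In the rest of this section we work with this coupling. By summing over coordinates, the theorem extends to $F$ with values in a separable Hilbert space. It therefore bounds the Kolmogorov--Rubinstein distance
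\[
\dKR(F^X,F)=\sup\big\{\E\varphi(F^X)-\E\varphi(F):\ \varphi\text{ is $1$-Lipschitz}\big\}
\]
in any such space, with no further condition on the test functions.

Suppose that the cells have volume $\nu$ and that
\[
\|\cN^{7/2}(F-\E[F\,|\,\cG_j])\|_2\le(2^j\nu)^\gamma\quad\text{for all }j,
\]
with $\gamma<1/2$. Then $\|F^X-F\|_2=O(\nu^\gamma)$, which is the rate of the Gaussian discretization $\E[F\,|\,\cG_0]$. If $F$ is not smooth, the contraction property still gives $\|F^X-F\|_2\le2\|F-F'\|_2+c\,\cE(F')$ for any $F'$.

\begin{remark}[Optimality]
Take $F=W(e_v)$ with $|v|=n$. Then $\cE(F)^2\le1/n$, and the theorem gives
\begin{equation}\label{eq:clt}
\Big\|n^{-1/2}\sum_{a\in v}X_a-W(e_v)\Big\|_2\le c\,n^{-1/2},
\end{equation}
which is Rio's rate in the central limit theorem \cite{Ri09}. For Rademacher variables, the normalized sum lives on a lattice of span $2n^{-1/2}$. So the weights $2^{-j}$ cannot be replaced by $o(2^{-j})$, whatever the coupling.

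Conversely, suppose that \eqref{eq:clt} holds for all dyadic $n$. Then the normalized sum exceeds $4\sqrt{\log n}$ in modulus with probability $O(1/n)$. Symmetrization and L\'evy's inequality give $\PP(|X|>c\sqrt{n\log n})=O(n^{-2})$, so $X\in L^q$ for all $q<4$. Thus the moment exponent cannot be lowered.

Finally, let $F$ be the $k$-th normalized Hermite polynomial of $W(e_v)$. Then $\|F^X\|_2^2=\prod_{i<k}(1-i/n)$. Taking $k=\lceil\sqrt n\rceil$ shows that the power of $\cN$ in $\cE$ must be at least $1$. We do not claim that $7/2$ is the best power.
\end{remark}

For general functionals we only prove an $L^2$ estimate. On a fixed chaos, the same coupling works in every $L^p$.

\begin{proposition}\label{prop:Lp}
Assume that $X$ has moments of all orders. If $F$ belongs to the $k$-th chaos and $p\ge2$, then $\|F^X-F\|_p\le c\,\cE(F)$, where $c$ depends on $k$, $p$ and the law of $X$.
\end{proposition}

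\subsection{A first example: rough paths}

Let $B$ be a $d$-dimensional Brownian motion. For each coordinate take the cells $((l-1)/m,l/m]$, $l\ge1$, grouped into dyadic intervals. The discrete versions of the increment $B_{s,t}$ and of the L\'evy area $\mathbb A_{s,t}$ are the increment $X^m_{s,t}$ and the area $\mathbb A^m_{s,t}$ of the walk.

The kernels of these functionals are built from indicators of an interval and of a triangle. Hence $\|F-\E[F\,|\,\cG_j]\|_2^2$ is at most $c\min(t-s,2^j/m)$ for the increment, and $(t-s)$ times this for the area. With $L=m(t-s)$, Proposition~\ref{prop:Lp} gives
\[
\|X^m_{s,t}-B_{s,t}\|_p^2\le\frac{c\log(1+L)}m,\qquad
\|\mathbb A^m_{s,t}-\mathbb A_{s,t}\|_p^2\le\frac{c\,L\log(1+L)}{m^2}.
\]
Integrating, we get for $1/4<\eta<1/2$
\[
\E\iint_{0<s<t<1}\frac{|X^m_{s,t}-B_{s,t}|^p+|\mathbb A^m_{s,t}-\mathbb A_{s,t}|^{p/2}}{(t-s)^{1+\eta p}}\,ds\,dt\le c\,m^{-p(1/2-\eta)} .
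\]
In this range of $\eta$, and when all moments are finite, the rate of \cite{CD17} thus holds for all Lipschitz test functions.

\subsection{Functions of independent variables}

A function $f(X)$ of the variables need not be the discrete version of $f(G)$. The difference is controlled by the derivatives that appear in Lindeberg's method, together with one mixed derivative.

\begin{theorem}\label{thm:lind}
Let $f$ be a $C^3$ function of finitely many coordinates $(x_a)$, with bounded derivatives of orders $1$ to $3$. Then
\begin{multline*}
\|f(X)-f(G)\|_2\le c\,\cE(f(G))+c\sum_a\|\partial_a^3f\|_\infty\\
+c\Big(\sum_a\|\partial_a^2f\|_\infty^2+\sum_{a\ne b}\|\partial_b\partial_a^2f\|_\infty^2\Big)^{1/2}.
\end{multline*}
\end{theorem}

\subsection{Volterra equations and the stochastic heat equation}

Let $D\ge0$ and let $W$ be a white noise on $E=\R_+\times\R^D$. Let $K\in L^2(\R^{1+D})$ vanish outside the strip $0<t\le1$. Let $\sigma$ be smooth, with bounded derivatives of all positive orders, and let $u_0$ be a constant. For $z=(t,y)$ with $t\le1$, consider the It\^o equation
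\begin{equation}\label{eq:volterra}
u(z)=u_0+\int_EK(z-w)\,\sigma(u(w))\,W(dw).
\end{equation}

Partition $E$, up to a null set, into cells $C_a=(t_a,t_a+\tau]\times Q_a$ of volume $\nu$, with $t_a\in\tau\mathbf N$. Choose points $z_a\in\{t_a\}\times Q_a$ and put $e_a=\nu^{-1/2}\one_{C_a}$. Given coefficients $K_{ab}$, the scheme driven by the $X_a$ is
\begin{equation}\label{eq:scheme}
U_a=u_0+\sqrt\nu\sum_{b:\,t_b<t_a}K_{ab}\,\sigma(U_b)\,X_b,\qquad t_a\le1 .
\end{equation}

Fix a dyadic structure on the cells, and let $C_v$ be the union of the cells of a block $v$. We assume that for each $j$ there is a closed centered box $\cR_j$, of volume at most $c_02^j\nu$, which contains $C_v-C_v$ for all $v\in\cD_j$. Set
\begin{gather*}
\omega_j=\sup_{h\in\cR_j}\|K(\cdot+h)-K\|_{L^2},\qquad
\bar\omega^2=\sum_{j\ge0}2^{-j}\omega_j^2,\\
\delta^2=\sup_{t_a\le1}\ \sum_{t_b<t_a}\int_{C_b}\big(K_{ab}-K(z_a-w)\big)^2dw .
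\end{gather*}

\begin{theorem}\label{thm:volterra}
There are $c,\delta_0>0$, depending only on $K$, $\sigma$, $u_0$, $c_0$ and $\E X^4$, such that if $\delta\le\delta_0$, then
\[
\|U_a-u(z)\|_2\le c\,(\delta+\bar\omega)\qquad\text{for all }z=(t,y)\in C_a\text{ with }t\le1 .
\]
The same holds for systems driven by finitely many independent noises, each noise having its own copy of the cells and of the variables $X_a$.
\end{theorem}

Let $U$ denote the function equal to $U_a$ on $C_a$. In the following examples $\tau=1/m$.

\begin{corollary}\label{cor:examples}
For large $m$, the error $\sup_z\|U(z)-u(z)\|_2$ satisfies the following bounds.
\begin{enumerate}
\item \emph{Differential equations.} If $D=0$, $K=\one_{(0,1]}$ and $K_{ab}=1$, it is at most $c\sqrt{\log m/m}$.
\item \emph{Rough Volterra equations.} If $D=0$, $K(t)=t^{H-1/2}\one_{(0,1]}(t)$ with $0<H<1/2$, and $K_{ab}=K(t_a-t_b)$, it is at most $c\,m^{-H}$.
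\item \emph{Heat equation.} Let $\partial_tu=\frac12\partial_y^2u+\sigma(u)\dot W$ on $\R$, with $u(0,\cdot)=u_0$. For $i\ge0$ and $i+x$ even, let $U_{0,x}=u_0$ and
\[
U_{i+1,x'}=\frac12\sum_{x=x'\pm1}\Big(U_{i,x}+\frac{m^{-1/4}}{\sqrt2}\,\sigma(U_{i,x})X_{i,x}\Big),
\]
the cell of $(i,x)$ being $(\frac im,\frac{i+1}m]\times(\frac{x-1}{\sqrt m},\frac{x+1}{\sqrt m}]$. Then the error is at most $c\,m^{-1/4}$.
\end{enumerate}
For a scalar equation with $\sigma(u_0)\ne0$, the distance $\dKR(U,u)$ in $L^2([0,1]^{1+D})$ is of exact order $m^{-H}$ in case \textup{(2)} and $m^{-1/4}$ in case \textup{(3)}.
\end{corollary}

For linear $\sigma$, the scheme in (3) is the point-to-line partition function of a directed polymer in the intermediate disorder regime of \cite{AKQ}.

\section{The coupling}\label{sec:coupling}

\subsection{Construction}

Start from the $X_a$, an isonormal process $W'$ on $\fH$, and one uniform variable $\Upsilon_v$ for each block with $|v|\ge2$, all independent. Let $M_v$ be the multiset $\{X_a,\,a\in v\}$, that is, the list of order statistics.

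Fix a block $v$ of size $n\ge2$. Use $\Upsilon_v$ to enumerate $M_{v^+}$ and $M_{v^-}$ in independent uniformly random orders, and divide by $\sqrt n$. This gives variables $x_l,y_l$, $1\le l\le n/2$, which are independent copies of $X/\sqrt n$. Let $\cK_v$ be the $\sigma$-field generated by the unordered pairs $\{x_l,y_l\}$, and put
\[
Y_v=\sum_l(x_l-y_l),\qquad \alpha_l=|x_l-y_l| .
\]
Given $\cK_v$, the family $(x_l-y_l)_l$ has the law of $(\alpha_l\epsilon_l)_l$, where the $\epsilon_l$ are independent uniform signs.

Let $Z_v$ be the standard Gaussian variable which, conditionally on $\cK_v$, is coupled monotonically with $Y_v$. The atoms of $Y_v$ are split by a further independent uniform variable, also extracted from $\Upsilon_v$. Then $Z_v$ is independent of $\cK_v$, hence of $M_v$. It is measurable with respect to
\[
\cH_v=\sigma(M_{v^+},M_{v^-},\Upsilon_v).
\]

Consider the decreasing $\sigma$-fields
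\[
\cF_j=\sigma\big(M_v,\ v\in\cD_j;\ \Upsilon_w,\ |w|>2^j\big),\qquad j\ge0 .
\]
For $j\ge1$, the $\cH_v$ with $v\in\cD_j$ are contained in $\cF_{j-1}$. They are independent of each other and of the $\Upsilon_w$ with $|w|>2^j$. Therefore the $Z_v$, $v\in\cD_j$, are $\cF_{j-1}$-measurable, i.i.d., and independent of $\cF_j$. By induction on $j$,
\begin{equation}\label{eq:indep}
(Z_w)_{2\le|w|\le2^j}\text{ is an i.i.d.\ Gaussian family independent of }\cF_j .
\end{equation}
We can now define the isonormal process
\[
W(h)=\sum_{|v|\ge2}\langle h,h_v\rangle Z_v+W'(h-P_0h).
\]
Thus $W(h_v)=Z_v$ and $\cG_j\subset\cF_j$.

\subsection{Technical lemmas}

We first estimate the monotone coupling of a Rademacher sum, with the dependence on the exponent. The argument is the form of Stein's method developed in \cite{LNP,Bon}; bounds of this kind are in \cite{Bob,FaK}.

\begin{lemma}\label{lem:rad}
Let $Y=\sum_l\alpha_l\epsilon_l$ be a finite Rademacher sum, with $\alpha_l\ge0$, $\varsigma^2=\sum\alpha_l^2>0$ and $\lambda^2=\sum\alpha_l^4$. Let $Z$ be a standard Gaussian variable coupled monotonically with $Y$. Then, for an absolute constant $c$,
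\[
\|Y-\varsigma Z\|_r\le c\,r\lambda/\varsigma\qquad\text{for all }r\ge2 .
\]
\end{lemma}

\begin{proof}
By scaling, assume $\varsigma=1$. Let $\Gamma$ be an independent standard Gaussian variable and $Y_t=\sqrt{1-t}\,Y+\sqrt t\,\Gamma$. Recall that $\|Y\|_r$ and $\|\Gamma\|_r$ are at most $\sqrt r$. Put $t_0=r\lambda^2$. If $t_0\ge1$ there is nothing to prove. Otherwise $\|Y_{t_0}-Y\|_r\le2r\lambda$.

For $0<t<1$, the quantile function $q_t$ of $Y_t$ satisfies $\partial_tq_t=V_t(q_t)$, where
\[
2V_t(Y_t)=\E\Big[\sum_l\Big(\frac{\alpha_l^2\,\Gamma}{\sqrt t}-\frac{\alpha_l\epsilon_l}{\sqrt{1-t}}\Big)\,\Big|\,Y_t\Big].
\]
Monotone couplings minimize $L^r$ distances. So it suffices to prove
\begin{equation}\label{eq:velocity}
\|V_t(Y_t)\|_r\le c\Big(\frac{r\lambda}{\sqrt{t(1-t)}}+\frac{r^{3/2}\lambda^2}{t^{3/2}}\Big),
\end{equation}
since the integral of the right-hand side over $[t_0,1]$ is at most $c\,r\lambda$.

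The indices with $\alpha_l^2>t/r$ satisfy $\sum\alpha_l^2\le r\lambda^2/t$. By Khintchine's inequality, their contribution obeys \eqref{eq:velocity}.

For the other indices, take independent variables $\upsilon_l$ uniform on $[-1,1]$ and put
\[
\beta_l=\sqrt{(1-t)/t}\;\alpha_l(\upsilon_l-\epsilon_l),\qquad\text{so that}\quad|\beta_l|\le\frac{2\alpha_l}{\sqrt t}\le\frac2{\sqrt r}.
\]
Let $\varphi$ be a test function. We apply the fundamental theorem of calculus, then integrate by parts in $\Gamma$ and shift $\Gamma$, to get
\[
\frac{\E[\alpha_l\epsilon_l\varphi(Y_t)]}{\sqrt{1-t}}
=\alpha_l^2\,\E\varphi'(Y_t+\sqrt t\beta_l)
=\frac{\alpha_l^2}{\sqrt t}\,\E\big[(\Gamma-\beta_l)e^{\beta_l\Gamma-\beta_l^2/2}\varphi(Y_t)\big].
\]
Inside the conditional expectation, the $l$-th term may thus be replaced by
\begin{multline*}
\frac{\alpha_l^2}{\sqrt t}\Big(\Gamma-(\Gamma-\beta_l)e^{\beta_l\Gamma-\beta_l^2/2}\Big)\\
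=-\frac{\alpha_l^2}{\sqrt t}\Big(\beta_l(\Gamma^2-1)+O\big(\beta_l^2(1+|\Gamma|^3)e^{2|\Gamma|/\sqrt r}\big)\Big).
\end{multline*}
The $\beta_l$ are independent, symmetric and bounded by $2/\sqrt r$, so $\|\sum\alpha_l^2\beta_l\|_r\le c\lambda$. Moreover $\sum\alpha_l^2\beta_l^2\le4\lambda^2/t$, and
\[
\|\Gamma^2-1\|_r\le c\,r,\qquad \big\|(1+|\Gamma|^3)e^{2|\Gamma|/\sqrt r}\big\|_r\le c\,r^{3/2}.
\]
This proves \eqref{eq:velocity}.
\end{proof}

Fix a block $v$ of size $n\ge2$, and let $L_v^2$ be the space of square integrable functions of $(W(e_v),Z_v)$. We define two operators from $L^2_v$ to $L^2(\cH_v)$ by
\[
A_v\Phi=\Phi^X,\qquad
B_v\big(\Phi'(W(e_v))\,\Phi''(Z_v)\big)=\Phi'(W(e_v))^X\;\Phi''(Z_v).
\]
By Lemma~\ref{lem:lift}, $\Phi'(W(e_v))^X$ is a function of $M_v$, so it is independent of $Z_v$. Hence both operators are contractions which preserve constants and expectations. The next lemma is the key estimate.

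\begin{lemma}\label{lem:coherent}
For $z=(\theta,\phi)\in\C^2$, let $\rho=1+|z|$ and
\[
\chi_z=\exp\big(\theta W(e_v)+\phi Z_v-\tfrac12(\theta^2+\phi^2)\big).
\]
Then
\[
\|A_v\chi_z-B_v\chi_z\|_2\le c\,\rho^3n^{-1/2}e^{|z|^2/2}.
\]
\end{lemma}

\begin{proof}
Since $\|\chi_z\|_2=e^{|z|^2/2}$, we may assume $\rho^3\le\sqrt n$. We drop the index $v$ from $Y$, $Z$ and $\cK$. Put
\begin{align*}
\xi_l&=(1+(\theta+\phi)x_l)(1+(\theta-\phi)y_l),\\
\zeta_l&=(1+\theta x_l)(1+\theta y_l)(1+\phi(x_l-y_l)),
\end{align*}
and let $\Xi=\prod_l\zeta_l$ and $\Theta=\prod_l(1+\theta x_l)(1+\theta y_l)$. Note that $\Theta$ is $\cK$-measurable. By \eqref{eq:exp},
\[
A_v\chi_z=\prod_l\xi_l,\qquad B_v\chi_z=\Theta\,e^{\phi Z-\phi^2/2}.
\]
We compare both with $\Xi$.

\emph{Step 1: comparison of $A_v\chi_z$ and $\Xi$.} The difference
\[
\zeta_l-\xi_l=\phi^2x_ly_l+\theta\phi(x_l^2-y_l^2)+\theta^2\phi\,x_ly_l(x_l-y_l)
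\]
is centered, with $L^2$ norm at most $c\rho^2/n$. Also $\E\xi_l=1$ and $\E|\xi_l|^2\le e^{2|z|^2/n}$. It follows that
\begin{equation}\label{eq:zeta}
\|\xi_l-1\|_2+\|\zeta_l-1\|_2\le c\rho n^{-1/2},\qquad
\E|\zeta_l|^2\le e^{2|z|^2/n+c\rho^3n^{-3/2}} .
\end{equation}
A product of at most $n/2$ factors, each equal to $\E|\xi_l|^2$, $\E|\zeta_l|^2$ or $|\E\xi_l\bar\zeta_l|$, is therefore at most $c\,e^{|z|^2}$.

Write $\Xi-A_v\chi_z=\sum_lT_l$ with $T_l=\zeta_1\cdots\zeta_{l-1}(\zeta_l-\xi_l)\xi_{l+1}\cdots\xi_{n/2}$. Then $\E|T_l|^2\le c\,e^{|z|^2}\rho^4n^{-2}$. For $l<l'$, the expectation $\E T_l\bar T_{l'}$ factorizes over the pairs, and two of its factors are
\[
\E\big[(\zeta_l-\xi_l)(\bar\zeta_l-1)\big]\quad\text{and}\quad
\E\big[(\xi_{l'}-1)(\bar\zeta_{l'}-\bar\xi_{l'})\big].
\]
Each of them is $O(\rho^3n^{-3/2})$. Summing over $l$ and $l'$,
\[
\|\Xi-A_v\chi_z\|_2^2\le c\,e^{|z|^2}\rho^6/n .
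\]

\emph{Step 2: comparison of $\Xi$ and $B_v\chi_z$ given $\cK$.} Let $\varsigma^2=\sum\alpha_l^2$, $\lambda^2=\sum\alpha_l^4$ and
\[
\Lambda=\rho^3\lambda+\rho^2|\varsigma^2-1| .
\]
Suppose that $\Lambda\le1/4$. Then $|\phi|\alpha_l\le1/2$ and $\sum\alpha_l^3\le\varsigma\lambda\le2\lambda$. Expanding the logarithm gives
\[
\prod_l\big(1+\phi(x_l-y_l)\big)=e^{\phi Y-\phi^2/2}\big(1+O(\Lambda)\big).
\]
Let $r=1+\rho^2$, and let $r'=1+\rho^{-2}$ be its conjugate exponent. For real $s$ we have $\E[e^{sY}|\cK]\le e^{s^2\varsigma^2/2}$. Since $|r'\varsigma^2-1|\le c\rho^{-2}$,
\[
\E\big[|e^{\phi Y-\phi^2/2}|^{2r'}\,\big|\,\cK\big]^{1/r'}
\le e^{2(\operatorname{Re}\phi)^2r'\varsigma^2-\operatorname{Re}(\phi^2)}\le c\,e^{|\phi|^2}.
\]
The last bound also holds with $Z$ in place of $Y$. By Lemma~\ref{lem:rad},
\[
|\phi|\;\E\big[|Y-Z|^{2r}\,\big|\,\cK\big]^{1/(2r)}\le c\rho\big(r\lambda+\sqrt r\,|\varsigma-1|\big)\le c\Lambda .
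\]
We now use $|e^s-e^{s'}|\le|s-s'|(|e^s|+|e^{s'}|)$ and H\"older's inequality. On $\{\Lambda\le1/4\}$ they give
\[
\E\big[|\Xi-B_v\chi_z|^2\,\big|\,\cK\big]\le c\,\Lambda^2e^{|\phi|^2}|\Theta|^2 .
\]
On $\{\Lambda>1/4\}$ we bound the two terms separately, using the identity $\E[|B_v\chi_z|^2|\cK]=e^{|\phi|^2}|\Theta|^2$. Altogether,
\begin{equation}\label{eq:step2}
\|\Xi-B_v\chi_z\|_2^2\le c\,\E\Big[(1\wedge\Lambda^2)\big(|\Xi|^2+e^{|\phi|^2}|\Theta|^2\big)\Big].
\end{equation}

\emph{Step 3: change of measure.} Let $\tilde\E$ be the expectation under the probability with density proportional to $|\Xi|^2$. The pairs $(x_l,y_l)$ remain i.i.d.\ under it. We claim that
\begin{equation}\label{eq:tilt}
\tilde\E[1\wedge\Lambda^2]\le c\rho^6/n .
\end{equation}
The proof applies equally to the density $|\Theta|^2$, by setting $\phi=0$ in $\zeta_l$ and keeping the same $\rho$. Since $\E|\Xi|^2\le c\,e^{|z|^2}$ and $\E|\Theta|^2\le e^{|\theta|^2}$, the claim, \eqref{eq:step2} and Step~1 then prove the lemma.

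We have $1\le\E|\zeta_l|^2\le1+c\rho^2/n$ and $|\zeta_l|^2\le c(1+\rho^4x_l^4)(1+\rho^4y_l^4)$. Hence, for any function $\psi$ of $(x_l,y_l)$ with values in $[0,1]$,
\begin{equation}\label{eq:psi}
\tilde\E\psi\le\E[\psi|\zeta_l|^2]\le c\,\E\psi+c\rho^4n^{-2}.
\end{equation}
Let $\psi_l=1\wedge\rho^2\alpha_l^2$. Either $\sum\psi_l=\rho^2\varsigma^2$, or $\rho^6\lambda^2>1$. Therefore
\[
1\wedge\Lambda^2\le2\sum_l(1\wedge\rho^6\alpha_l^4)+2\Big(\sum_l\psi_l-\rho^2\Big)^2 .
\]
As $\E\alpha_l^4\le c\,n^{-2}$, \eqref{eq:psi} bounds the $\tilde\E$-expectation of the first sum by $c\rho^6/n$. It also gives $\E[\psi_l^2(1+|\zeta_l|^2)]\le c\rho^4n^{-2}$. So the variance of $\sum\psi_l$ under $\tilde\E$ is at most $c\rho^4/n$.

It remains to estimate the mean. Since $\E\alpha_l^2=2/n$, we have
\[
|\E\psi_l-2\rho^2/n|\le\rho^4\E\alpha_l^4\le c\rho^4n^{-2}.
\]
By \eqref{eq:zeta},
\[
\big|\E[\psi_l(|\zeta_l|^2-1)]\big|\le\|\zeta_l-1\|_2\,\|\psi_l(1+|\zeta_l|)\|_2\le c\rho^3n^{-3/2}.
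\]
Dividing by $\E|\zeta_l|^2$ adds an error $O(\rho^4n^{-2})$. Thus $|\tilde\E\sum\psi_l-\rho^2|\le c\rho^3n^{-1/2}$, and \eqref{eq:tilt} follows.
\end{proof}

\begin{lemma}\label{lem:block}
For $\Phi\in L_v^2$, we have $\|A_v\Phi-B_v\Phi\|_2\le c\,n^{-1/2}\|\cN^3\Phi\|_2$.
\end{lemma}

\begin{proof}
Let $\Delta=A_v-B_v$, and let $(H_\bk)_{\bk\in\mathbf N^2}$ be the orthonormal Hermite basis of $L^2_v$. Then $\chi_z=\sum_\bk z^\bk H_\bk/\sqrt{\bk!}$. We integrate $\|\Delta\chi_z\|_2^2$ against the measure
\[
\pi^{-2}e^{-|z|^2}(1+|z|^2)^{-6}\,dz\quad\text{on }\C^2,
\]
for which the monomials are orthogonal. By Lemma~\ref{lem:coherent}, the integral is at most $c/n$.

The integral of $|z^\bk|^2/\bk!$ equals $\E(1+\gamma)^{-6}$, where $\gamma$ has the Gamma law of shape $|\bk|+2$. By Jensen's inequality this is at least $(3+|\bk|)^{-6}$. Hence
\[
\sum_\bk(3+|\bk|)^{-6}\|\Delta H_\bk\|_2^2\le c/n .
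\]
Since $\Delta H_0=0$, the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

Define two more contractions on $L^2_v$ by
\[
A_v'\Phi=\E[\Phi^X\,|\,M_v],\qquad B_v'\Phi=\E[\Phi\,|\,W(e_v)]^X .
\]
They are closer to each other than $A_v$ and $B_v$.

\begin{lemma}\label{lem:cond}
For $\Phi\in L_v^2$, we have $\|A_v'\Phi-B_v'\Phi\|_2\le2n^{-1}\|\cN^2\Phi\|_2$.
\end{lemma}

\begin{proof}
Let $\Phi=I_k(f)$, where $f$ is a symmetric function on $v^k$ which only depends on the half of $v$ containing each argument. Let $\Sigma_k$ be the sum of $X_{a_1}\cdots X_{a_k}$ over distinct indices in $v$. Then $B'_v\Phi=\bar f\,\Sigma_k$ and $A'_v\Phi=\bar f'\,\Sigma_k$. Here $\bar f$ is the mean of $f$ over all $k$-tuples, and $\bar f'$ is its mean over $k$-tuples of distinct indices.

The $\Sigma_k$ are orthogonal, so we may treat each $k$ separately. If $k^2>n$, the bound holds because both operators are contractions.

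If $k^2\le n$, draw $k$ points of $v$ without replacement. A given sequence of halves, with $l$ occurrences of $v^+$, has probability
\[
2^{-k}\,\frac{\prod_{i<l}(1-2i/n)\prod_{i<k-l}(1-2i/n)}{\prod_{i<k}(1-i/n)},
\]
and the fraction differs from $1$ by at most $k^2/n$. Thus
\[
|\bar f'-\bar f|\le k^2n^{-1}\,n^{-k/2}\|f\|_{\ell^2}.
\]
The result follows from $\|\Sigma_k\|_2^2\le k!\,n^k$ and $\|\Phi\|_2^2=k!\,\|f\|_{\ell^2}^2$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Fix $j\ge1$. For $v\in\cD_j$, let $S_v,T_v:L^2_v\to L^2(\cH_v)$ be contractions which preserve constants and expectations. Assume that $\|(S_v-T_v)\Phi\|_2\le\varepsilon\|\cN^3\Phi\|_2$ for all $\Phi\in L^2_v$. Then, on $L^2(\cG_{j-1})=\bigotimes_vL_v^2$,
\[
\Big\|\Big(\bigotimes_vS_v-\bigotimes_vT_v\Big)\Phi\Big\|_2\le\varepsilon\,\|\cN^{7/2}\Phi\|_2 .
\]
The same holds for $\Phi$ with values in a Hilbert space.
\end{lemma}

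\begin{proof}
Write the Hoeffding decomposition $\Phi=\sum_I\Phi_I$. Here $I$ runs over finite sets of blocks, and $\Phi_I$ depends on the blocks of $I$ and is centered in each of them. Both tensor products respect this structure. Since the $\cH_v$ are independent, different sets $I$ give orthogonal contributions.

Let $\cN_v$ be the number operator of $L^2_v$. Exchanging $S_v$ for $T_v$ one block at a time, we bound the contribution of $I$ by
\[
\varepsilon\sum_{v\in I}\|\cN_v^3\Phi_I\|_2\le\varepsilon\Big(|I|\sum_{v\in I}\|\cN_v^3\Phi_I\|_2^2\Big)^{1/2}\le\varepsilon\|\cN^{7/2}\Phi_I\|_2 .
\]
The last step uses $\sum_v\cN_v^6\le\cN^6$, and $|I|\le\cN$ on the component $\Phi_I$. For the Hilbert-valued case, sum over coordinates.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: a chain of contractions.} Let $j\ge0$. For $F'\in L^2(\cG_j)$ and a square integrable function $F''$ of $(Z_w)_{2\le|w|\le2^j}$, set
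\[
J_j(F'F'')=F'^X\,F''.
\]
By Lemma~\ref{lem:lift}, $F'^X$ is $\cF_j$-measurable. By \eqref{eq:indep}, $J_j$ therefore extends to a contraction on $L^2(\cG_0)$.

If $F$ is $\cG_j$-measurable, then $J_jF=F^X$. If $F$ depends on finitely many $Z_w$, then $J_jF=F$ for large $j$. By density, $J_jF\to F$ for every $F\in L^2(\cG_0)$.

For $j\ge1$, view $F$ as an element of $\bigotimes_{v\in\cD_j}L^2_v$ with values in the space $L^2(Z_w,\,2\le|w|<2^j)$. These $Z_w$ are independent of $\cF_{j-1}$, which contains all the $\cH_v$ with $v\in\cD_j$. By Lemma~\ref{lem:lift}(3),
\[
J_{j-1}=\bigotimes_vA_v,\qquad J_j=\bigotimes_vB_v .
\]
Lemmas~\ref{lem:block} and~\ref{lem:tensor} give
\begin{equation}\label{eq:onestep}
\|J_{j-1}F-J_jF\|_2\le c\,2^{-j/2}\|\cN^{7/2}F\|_2 .
\end{equation}
If $F$ is $\cG_{j-1}$-measurable, we sum this estimate from level $j$ upwards and obtain
\begin{equation}\label{eq:coarse}
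\|F^X-F\|_2\le c\,2^{-j/2}\|\cN^{7/2}F\|_2 .
\end{equation}

\emph{Step 2: orthogonality between scales.} Let $\cE(F)<\infty$. Write
\[
F=\E F+\sum_{j\ge0}F_j,
\]
where $F_0=F-\E[F|\cG_0]$ and $F_j=\E[F|\cG_{j-1}]-\E[F|\cG_j]$ for $j\ge1$. The $\cN^{7/2}F_j$ are orthogonal, so
\begin{equation}\label{eq:energy}
\sum_{j\ge0}2^{-j}\|\cN^{7/2}F_j\|_2^2=\tfrac12\,\cE(F)^2 .
\end{equation}

We have $F_0^X=0$. For $j\ge1$, both $F_j$ and $F_j^X$ are $\cF_{j-1}$-measurable, and $\E[F_j|\cF_j]=0$ by \eqref{eq:indep}. Put $R_j=\E[F_j^X|\cF_j]$. By the independence of the blocks of $\cD_j$,
\[
R_j=\Big(\bigotimes_vA'_v\Big)F_j,\qquad\text{whereas}\qquad
\Big(\bigotimes_vB'_v\Big)F_j=\E[F_j|\cG_j]^X=0 .
\]
Lemmas~\ref{lem:cond} and~\ref{lem:tensor} give
\begin{equation}\label{eq:Rj}
\|R_j\|_2\le2\cdot2^{-j}\|\cN^{7/2}F_j\|_2 .
\end{equation}

The variables $F_j^X-F_j-R_j$, $j\ge1$, are reverse martingale differences for $(\cF_j)$, with norms at most $\|F_j^X-F_j\|_2$. Hence
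\[
\|F^X-F\|_2\le\|F_0\|_2+\Big(\sum_{j\ge1}\|F_j^X-F_j\|_2^2\Big)^{1/2}+\sum_{j\ge1}\|R_j\|_2 .
\]
Each of the three terms is at most $c\,\cE(F)$ by \eqref{eq:energy}. For the first we use that $F_0$ is centered, for the second \eqref{eq:coarse}, and for the third \eqref{eq:Rj} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lp}]
We replace orthogonality by the inequality
\begin{equation}\label{eq:smooth}
\|\xi+\zeta\|_p^2\le\|\xi\|_p^2+(p-1)\|\zeta\|_p^2\qquad\text{if }\E[\zeta\,|\,\xi]=0,
\end{equation}
see \cite{Ri09b}. By induction and Minkowski's inequality, a Hoeffding decomposition with respect to independent $\sigma$-fields, with $|I|\le k$, satisfies
\begin{equation}\label{eq:hoeff}
\Big\|\sum_I\Psi_I\Big\|_p^2\le(p-1)^k\sum_I\|\Psi_I\|_p^2 .
\end{equation}

Consider a block $v$ of size $n$. In this paragraph all estimates hold in every $L^q$, $q<\infty$. The variables $\lambda$ and $\varsigma^2-1$ are $O(n^{-1/2})$. Lemma~\ref{lem:rad}, together with the trivial bound when $\varsigma<1/2$, gives $Y_v-Z_v=O(n^{-1/2})$. So, as formal power series in $z$, both $\log A_v\chi_z$ and $\log B_v\chi_z$ equal
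\[
\theta\sum_l(x_l+y_l)+\phi Z_v-\tfrac12(\theta^2+\phi^2)
\]
up to an error $O(n^{-1/2})$ in each coefficient. Hence, for $|\bk|\le k$, $A_vH_\bk$ and $B_vH_\bk$ are bounded and differ by $O(n^{-1/2})$. Next, $(A_v'-B_v')H_\bk$ is a multiple of $\Sigma_{|\bk|}$, whose $L^q$ and $L^2$ norms are comparable by \eqref{eq:hoeff}. By Lemma~\ref{lem:cond}, it is $O(1/n)$.

Now expand $F$ in products of Hermite polynomials of $(W(e_v),Z_v)$, $v\in\cD_j$, and of the $Z_w$, $|w|<2^j$. Apply \eqref{eq:hoeff} with the $\sigma$-fields $\cH_v$ and $\sigma(Z_w)$. Each component contains a bounded number of products. We obtain \eqref{eq:onestep} and \eqref{eq:Rj} with $L^p$ norms on the left and with new constants, hence also \eqref{eq:coarse}. We conclude as above, using \eqref{eq:smooth} for the martingale and Gaussian hypercontractivity for $F_0$.
\end{proof}

\section{Proofs of the consequences}\label{sec:appl}

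\subsection{Functions of independent variables}

\begin{proof}[Proof of Theorem~\ref{thm:lind}]
By Theorem~\ref{thm:main}, it suffices to bound $f(X)-f(G)^X$. Let $\Gamma$ be a standard Gaussian variable. For a function $g$ of one variable, put
\[
Tg(x)=\E g(\Gamma)+x\,\E[\Gamma g(\Gamma)],\qquad T'g(x)=\E g(X)+x\,\E[Xg(X)],
\]
and write $T'g-Tg=\ell_0(g)+x\,\ell_1(g)$. The maps $1-T'$ and $\ell_1$ vanish on affine functions, and $\ell_0$ vanishes on quadratic ones. By Taylor's formula,
\[
\|(g-T'g)(X)\|_2+|\ell_1(g)|\le c\|g''\|_\infty,\qquad|\ell_0(g)|\le c\|g'''\|_\infty .
\]

Order the coordinates. An index $a$ on an operator means that it acts on the coordinate $a$, and $T_{<a}=\prod_{b<a}T_b$. Since $f(G)^X=(\prod_aT_a)f(X)$,
\[
f(X)-f(G)^X=\sum_aT_{<a}(1-T'_a)f(X)+\sum_aX_a\Psi_a+\sum_aT_{<a}\ell_{0,a}f(X),
\]
where $\Psi_a=T_{<a}\ell_{1,a}f(X)$. We use repeatedly that $T$ is a contraction from $L^2$ of the Gaussian law to $L^2$ of the law of $X$.

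The third sum has norm at most $c\sum_a\|\partial_a^3f\|_\infty$.

In the first sum, the term of index $a$ is affine in $X_b$ for each $b<a$, and it is orthogonal to all functions which are affine in $X_a$. So these terms are orthogonal, and their norms are at most $c\|\partial_a^2f\|_\infty$.

In the second sum, $\Psi_a$ does not depend on $X_a$. Let $D_b\Psi$ be the conditional expectation of $X_b\Psi$ given all the variables except $X_b$. Then
\begin{align*}
\E\Big(\sum_aX_a\Psi_a\Big)^2&=\sum_a\E\Psi_a^2+\sum_{a\ne b}\E[D_b\Psi_a\,D_a\Psi_b]\\
&\le\sum_a\|\Psi_a\|_2^2+\sum_{a\ne b}\|D_b\Psi_a\|_2^2 .
\end{align*}
We have $\|\Psi_a\|_2\le c\|\partial_a^2f\|_\infty$. In $D_b\Psi_a$, the coordinate $b$ of $f$ is integrated by $g\mapsto\E[\Gamma g(\Gamma)]$ or by $g\mapsto\E[Xg(X)]$. Both are bounded by $\|g'\|_\infty$, so $\|D_b\Psi_a\|_2\le c\|\partial_b\partial_a^2f\|_\infty$.
\end{proof}

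\subsection{Volterra equations}

The proof rests on two properties of the map $F\mapsto F^X$. It turns It\^o sums into discrete martingales exactly, and by Theorem~\ref{thm:main} it almost commutes with $\sigma$. No adaptedness is required of the coupling.

\begin{proof}[Proof of Theorem~\ref{thm:volterra}]
We treat a scalar equation, since systems only require more indices. Constants may now depend on the data listed in the theorem and on the Sobolev indices $k\ge0$ and $p\ge2$.

\emph{Step 1: Gaussian estimates.} Let $\Phi$ be adapted and Hilbert-valued. The Burkholder and Minkowski inequalities, with the rule $\nabla\int\Phi\,dW=\Phi+\int\nabla\Phi\,dW$, give
\begin{equation}\label{eq:bdg}
\Big\|\int\Phi\,dW\Big\|_{k,p}^2\le c\int_E\|\Phi(w)\|_{k,p}^2\,dw .
\end{equation}
Let $\kappa(t)=\int K(t,y)^2dy$. As $\int e^{-\theta t}\kappa(t)\,dt\to0$ when $\theta\to\infty$, Gronwall's lemma holds for the kernel $\kappa$. That is, a bounded nonnegative $g$ on $[0,1]$ with $g\le\varepsilon+c\,\kappa*g$ satisfies $g\le c'\varepsilon$.

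The only term of $\nabla^k\sigma(u)$ containing $\nabla^ku$ is $\sigma'(u)\nabla^ku$, and $\sigma'$ is bounded. The usual induction on $k$, applied to the Picard iterates (see \cite{Nu,SS}), shows that $\|u(z)\|_{k,p}$ and $\|\sigma(u(z))\|_{k,p}$ are bounded uniformly in $z$. Then \eqref{eq:bdg} yields
\begin{equation}\label{eq:holder}
\|u(w)-u(w')\|_{k,p}+\|\sigma(u(w))-\sigma(u(w'))\|_{k,p}\le c\,\omega_j\quad\text{if }w-w'\in\cR_j .
\end{equation}
Extend $u$ to times $t>1$ by freezing it at time $1$. As $\cR_j$ is a centered box, \eqref{eq:holder} remains true.

For $z$ of time at most $1$, let $\varphi_z(w)=K(z-w)\sigma(u(w))$. By Minkowski's and Jensen's inequalities and \eqref{eq:holder},
\begin{align*}
\|(1-P_j)\varphi_z\|_{k,p}^2
&\le c\sum_{v\in\cD_j}\frac1{2^j\nu}\iint_{C_v\times C_v}\|\varphi_z(w)-\varphi_z(w')\|_{k,p}^2\,dw\,dw'\\
&\le\frac c{2^j\nu}\int_{\cR_j}\|K(\cdot+h)-K\|_{L^2}^2\,dh+c\,\omega_j^2\|K\|_{L^2}^2\le c\,\omega_j^2 .
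\end{align*}
Differentiating \eqref{eq:volterra}, we see that $V(z)=(1-P_j)\nabla u(z)$ solves the $\fH$-valued linear equation
\[
V(z)=(1-P_j)\varphi_z+\int_EK(z-w)\,\sigma'(u(w))V(w)\,W(dw).
\]
By the Leibniz rule, $\|\sigma'(u)V\|_{k,p}\le c\|V\|_{k,p}+c\|V\|_{k-1,2p}$, the last term being absent if $k=0$. Induction on $k$, with \eqref{eq:bdg} and Gronwall's lemma, gives $\|V(z)\|_{k,p}\le c\,\omega_j$. The same bound follows for $(1-P_j)\nabla\sigma(u(z))=\sigma'(u(z))V(z)$. By Lemma~\ref{lem:poincare} and Theorem~\ref{thm:main},
\begin{equation}\label{eq:liftu}
\|u(z)^X-u(z)\|_2+\|\sigma(u(z))^X-\sigma(u(z))\|_2\le c\,\bar\omega .
\end{equation}
Since $\sigma$ is Lipschitz, we deduce
\begin{equation}\label{eq:commute}
\|\sigma(u(z))^X-\sigma(u(z)^X)\|_2\le c\,\bar\omega .
\end{equation}

\emph{Step 2: the discrete version almost solves the scheme.} The It\^o isometry and \eqref{eq:holder} give
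\[
u(z_a)=u_0+\sqrt\nu\sum_{t_b<t_a}K_{ab}\,\sigma(u(z_b))\,G_b+r_a,\qquad\|r_a\|_2\le c\,(\delta+\omega_0).
\]
The variable $\sigma(u(z_b))$ depends only on the noise before time $t_b$. Put $\tilde U_a=u(z_a)^X$. By Lemma~\ref{lem:lift},
\[
\tilde U_a-U_a=\sqrt\nu\sum_{t_b<t_a}K_{ab}\big(\sigma(u(z_b))^X-\sigma(U_b)\big)X_b+r_a^X .
\]
The coefficient of $X_b$ involves only variables of earlier times, so the summands are orthogonal. With \eqref{eq:commute}, we get
\[
\|\tilde U_a-U_a\|_2^2\le c\,(\delta+\bar\omega)^2+c\,\nu\sum_{t_b<t_a}K_{ab}^2\,\|\tilde U_b-U_b\|_2^2 .
\]
Moreover, for $\theta\ge0$,
\[
\nu\sum_{t_b<t_a}K_{ab}^2\,e^{-\theta(t_a-t_b)}\le2\int e^{-\theta t}\kappa(t)\,dt+2\delta^2 .
\]
The supremum of $e^{-\theta t_a}\|\tilde U_a-U_a\|_2^2$ is finite, because there are finitely many time steps. For $\theta$ large and $\delta_0$ small, it is therefore at most $c(\delta+\bar\omega)^2$. Together with \eqref{eq:liftu} and \eqref{eq:holder}, this proves the theorem.
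\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In cases (1) and (2), the blocks are the dyadic intervals. In case (1), $\delta=0$ and $\omega_j^2\le2\min(1,2^j/m)$. In case (2), scaling gives $\omega_j\le c(2^j/m)^H$, and
\[
\delta^2\le m^{-2H}\sum_{i\ge1}\int_{i-1}^i\big(i^{H-1/2}-t^{H-1/2}\big)^2dt\le c\,m^{-2H}.
\]

In case (3), $K$ is the heat kernel $p(t,y)$ restricted to $0<t\le1$, and $\nu=2m^{-3/2}$. Let $S$ be the simple random walk. By Duhamel's formula, the scheme is \eqref{eq:scheme} with $z_{(i,x)}=(i/m,x/\sqrt m)$ and $K_{ab}=\frac{\sqrt m}2\PP(S_i=x)$ when $a-b=(i,x)$.

Label the cell $(i,x)$ by $(i,\lfloor x/2\rfloor)\in\mathbf N\times\mathbf Z$. Let $\cD_j$ consist of the dyadic rectangles with sides $2^{j-\lfloor j/3\rfloor}$ and $2^{\lfloor j/3\rfloor}$. The classical bound $\|K(\cdot+h)-K\|_{L^2}^2\le c(|h_t|^{1/2}+|h_y|)$ gives $\omega_j^2\le c\,2^{j/3}m^{-1/2}$. Hence $\bar\omega\le c\,m^{-1/4}$.

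The local limit theorem \cite{LL} states that $|\frac12\PP(S_i=x)-p(i,x)|\le c\,i^{-3/2}$ for $i+x$ even. Both terms have bounded sums over $x$, so the sum of the squared differences is also $O(i^{-3/2})$. For $i\ge2$, the oscillation of $p$ on $[i-1,i]\times[x-1,x+1]$ is at most $c\,i^{-1}e^{-x^2/(ci)}$, and its squares sum to $O(i^{-3/2})$ as well. The time step $i=1$ contributes a constant. After rescaling,
\[
\delta^2\le c\,m^{-1/2}\sum_{i\ge1}i^{-3/2}\le c\,m^{-1/2}.
\]
Theorem~\ref{thm:volterra} now gives the three upper bounds.

For the lower bounds, let $\varepsilon=m^{-H}$ in case (2) and $\varepsilon=m^{-1/4}$ in case (3). Let $\varphi(g)$ be the distance in $L^2([0,1]^{1+D})$ from $g$ to the functions which are constant on each cell. Then $\varphi$ is $1$-Lipschitz and $\varphi(U)=0$. By \eqref{eq:holder}, $\|\varphi(u)\|_4\le c\,\varepsilon$.

Since $\sigma(u_0)\ne0$, there is $t_1>0$ such that $\E\sigma(u(w))^2$ is bounded below for times at most $t_1$. Let $z,z'$ lie in one cell before time $t_1$, with times differing by at least $\tau/2$. By the It\^o isometry,
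\[
\E|u(z)-u(z')|^2\ge c^{-1}\int_0^{\tau/2}\kappa(t)\,dt\ge c^{-1}\varepsilon^2 .
\]
Integrating over such pairs gives $\|\varphi(u)\|_2\ge\varepsilon/c$. Finally, H\"older's inequality yields
\[
\dKR(U,u)\ge\E\varphi(u)\ge\frac{\|\varphi(u)\|_2^3}{\|\varphi(u)\|_4^2}\ge\frac\varepsilon c .\qedhere
\]
\end{proof}

\end{document}
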